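# A short proof of Wang's permanent inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang conjectured in 1977 that $\operatorname{per}A\ge\operatorname{per}\frac{nJ+A}{n+1}$ for every doubly stochastic $n\times n$ matrix $A$, where $J$ has all entries $1/n$. Lavi proved this in 2026, with equality only at $A=J$. We give a shorter, self-contained proof. It uses only the fact that Wang's transform shrinks the distance to $J$ by a factor of at least $n$, so it applies to every doubly stochastic matrix that is this much closer to $J$ than $A$ is.

## 1. Introduction

Let $\Omega_n$ be the set of nonnegative $n\times n$ matrices whose row and column sums are all $1$. Let $J\in\Omega_n$ have every entry $1/n$, and put $\gamma_n=\operatorname{per}J=n!/n^n$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. Wang's transform is
$$W(A)=\frac{nJ+A}{n+1}=J+\frac{A-J}{n+1}.$$

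**Theorem.** *Let $n\ge1$, and let $A,B\in\Omega_n$ satisfy $\|B-J\|\le\frac1n\|A-J\|$. Then $\operatorname{per}A\ge\operatorname{per}B$, with equality if and only if $A=J$. In particular,*
$$\operatorname{per}A\ge\operatorname{per}W(A)\tag{1}$$
*for every $A\in\Omega_n$, with equality if and only if $A=J$.*

### Previous results

Inequality (1) was conjectured by Wang [10] and is Conjecture 4 in Minc's list of open problems. Lih and Wang proved it for $n=3$, and Chang and Foregger for $n=4$. Chang also treated matrices outside a neighbourhood of $J$, and Hwang treated partly decomposable matrices. See [3, 8] for this history.

Lavi [8] proved (1) and its equality case for all $n$, using two estimates from his companion paper [7]. This is the only earlier complete proof I know of. For $n\ge2$ and $r=\|A-J\|$, he shows that
$$\operatorname{per}A\ge\gamma_ne^{a_nr^2},\qquad \operatorname{per}W(A)\le\gamma_n(1+b_nr^2),\tag{2}$$
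where
$$a_n=\frac1{2n}+\frac1{3n^2},\qquad b_n=\frac{\operatorname{per}W(I)/\gamma_n-1}{n-1}.$$
The lower bound comes from Gurvits's proof [5, 6] of the van der Waerden inequality. For the upper bound, Lavi expands $\operatorname{per}W(A)$ in the subpermanent sums of $A-J$. He bounds each sum using tensor powers, an isotropy property of their marginals, a singular value decomposition and an operator inequality. He then evaluates $\operatorname{per}W(I)$ and proves that $b_n<a_n$.

### What is new

The observation of this note is that no upper bound specific to $W(A)$ is needed. The general Hadamard-type inequality $|\operatorname{per}M|\le\gamma_n\|M\|^n$ is already strong enough, and it follows from averaging two columns. This removes the subpermanent expansion, the tensor lemma, the evaluation at $I$ and the comparison of constants. It also gives the theorem for a whole ball of matrices $B$, a form I have not found in the literature.

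The two inequalities that we combine are known, and are credited below. We prove both in full. The tools are compactness, the arithmetic–geometric mean inequality (AM–GM), factorization of polynomials in one variable and Taylor's formula. In particular, the van der Waerden inequality is not assumed.

## 2. Proof of the theorem

Sections 3 and 4 show that every $A\in\Omega_n$ satisfies
$$\gamma_n\exp\Big(\frac{\|A-J\|^2}{2n}\Big)\ \le\ \operatorname{per}A\ \le\ \gamma_n\big(1+\|A-J\|^2\big)^{n/2}.\tag{3}$$

Let $A,B$ be as in the theorem, and put $r=\|A-J\|$. If $r=0$, then $A=B=J$. If $r>0$, apply the upper bound to $B$ and the lower bound to $A$. Since $1+x<e^x$ for $x>0$,
$$\operatorname{per}B\le\gamma_n\Big(1+\frac{r^2}{n^2}\Big)^{n/2}<\gamma_ne^{r^2/(2n)}\le\operatorname{per}A.$$
Finally, $\|W(A)-J\|=r/(n+1)$, so we may take $B=W(A)$. ∎

The same argument gives an explicit quadratic gap. Since $e^x-e^y\ge x-y$ for $x\ge y\ge0$,
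$$\operatorname{per}A-\operatorname{per}W(A)\ \ge\ \gamma_n\Big(e^{\frac{r^2}{2n}}-e^{\frac{nr^2}{2(n+1)^2}}\Big)\ \ge\ \gamma_n\,\frac{2n+1}{2n(n+1)^2}\,r^2.\tag{4}$$

## 3. The upper bound

The following inequality is due to Carlen, Lieb and Loss [2] and to Cobos, Kühn and Peetre [4]. As Roos [9] notes, it also follows from Banach's theorem [1] on symmetric multilinear forms. The proof below adapts the standard extremal argument for that theorem.

**Lemma 1.** *If $M$ is a real $n\times n$ matrix with columns $m_1,\dots,m_n$, then*
$$|\operatorname{per}M|\le\frac{n!}{n^{n/2}}\prod_{j=1}^n\|m_j\|.$$

*Proof.* Let $K$ be the maximum of the permanent over the compact set of nonnegative matrices whose columns are unit vectors. Taking absolute values of the entries and scaling the columns gives $|\operatorname{per}M|\le K\prod_j\|m_j\|$ for every real $M$.

Among the maximizers, choose one with the largest sum of entries. Suppose it has two columns $u\ne v$. Let $F(x,y)$ be its permanent when these columns are replaced by $x$ and $y$. Then $F$ is symmetric and bilinear, and $|F(x,y)|\le K\|x\|\|y\|$.

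Put $s=(u+v)/2$ and $d=(u-v)/2$. Then $\|s\|^2+\|d\|^2=1$ and $0<\|s\|<1$, and
$$F(s,s)=F(u,v)+F(d,d)\ge K-K\|d\|^2=K\|s\|^2.$$
So replacing both $u$ and $v$ by $s/\|s\|$ gives another maximizer. This multiplies the total of the entries in those two columns by $1/\|s\|>1$, contradicting our choice.

Hence all columns equal one unit vector $v$, and AM–GM gives $K=n!\,v_1\cdots v_n\le n!\,n^{-n/2}$. ∎

By AM–GM again, $\prod_j\|m_j\|\le(\|M\|^2/n)^{n/2}$, so $|\operatorname{per}M|\le\gamma_n\|M\|^n$. For $A\in\Omega_n$, the entries of $A-J$ sum to zero, so
$$\|A\|^2=\|J\|^2+\|A-J\|^2=1+\|A-J\|^2.$$
This proves the upper bound in (3).

## 4. The lower bound

The next lemma is implicit in Laurent and Schrijver's account [6] of Gurvits's proof [5]. The idea of extracting a quadratic estimate from it is Lavi's [7]. We work with positive matrices and Gurvits's strict form of stability, which avoids Hurwitz's theorem and all degenerate cases.

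**Lemma 2.** *Let $n\ge2$, let $A=(a_{ij})\in\Omega_n$ have positive entries, and let $(c_1,\dots,c_n)$ be one of its columns. Then*
$$\operatorname{per}A\ge\gamma_{n-1}C,\qquad\text{where } C=\prod_{i=1}^n(1-c_i)^{1-c_i}.$$

*Proof.* We may assume that the column is the last one. Define
$$p_n(x_1,\dots,x_n)=\prod_{i=1}^n\sum_{j=1}^na_{ij}x_j,\qquad p_{k-1}(x_1,\dots,x_{k-1})=\frac{\partial p_k}{\partial x_k}(x_1,\dots,x_{k-1},0)$$
for $k=n,\dots,2$. Each $p_k$ is homogeneous of degree $k$, and every monomial of degree $k$ in $x_1,\dots,x_k$ has a positive coefficient in it. Also $p_1(x_1)=(\operatorname{per}A)\,x_1$.

*Zeros.* Let $H_k$ be the set of $z\in\mathbb C^k$ whose imaginary parts are all nonnegative and not all zero. We claim that $p_k$ has no zero in $H_k$. For $k=n$, each linear factor has positive imaginary part on $H_n$.

Assume the claim for some $k\ge2$, and fix $z\in H_{k-1}$. The roots $t_1,\dots,t_k$ of $t\mapsto p_k(z,t)$ then have negative imaginary parts. Hence so does
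$$\frac{p_{k-1}(z)}{p_k(z,0)}=-\sum_{i=1}^k\frac1{t_i}.$$
Thus $p_{k-1}(z)\ne0$, and the claim follows.

*Induction.* We now show, for $k=n-1,\dots,1$, that
$$p_k(x)\ge\frac{\gamma_{n-1}}{\gamma_k}\,C\,x_1\cdots x_k\qquad\text{for all }x_1,\dots,x_k>0.\tag{5}$$
The case $k=1$ is the lemma.

For $k=n-1$, put $y_i=\sum_{j<n}a_{ij}x_j$. Apply AM–GM first with weights $c_i$, and then to each $y_i$ with weights $a_{ij}/(1-c_i)$:
$$p_{n-1}(x)=\sum_ic_i\prod_{l\ne i}y_l\ \ge\ \prod_iy_i^{1-c_i}\ \ge\ \prod_i\Big((1-c_i)^{1-c_i}\prod_{j<n}x_j^{a_{ij}}\Big)=C\,x_1\cdots x_{n-1}.$$

Now assume (5) for some $k\ge2$. Fix $x_1,\dots,x_{k-1}>0$ and let $f(t)=p_k(x_1,\dots,x_{k-1},t)$. By the claim, $f$ has no root with positive imaginary part. Its coefficients are real and positive, so all its roots are real and negative. We can therefore write $f(t)=f(0)\prod_{i=1}^k(1+\lambda_it)$ with all $\lambda_i>0$.

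Put $\lambda=\sum_i\lambda_i=f'(0)/f(0)$ and take $t=k/((k-1)\lambda)$. By AM–GM,
$$\frac{f(t)}t\le\frac{f(0)}t\Big(1+\frac{\lambda t}k\Big)^k=\Big(\frac k{k-1}\Big)^{k-1}f'(0)=\frac{\gamma_{k-1}}{\gamma_k}\,p_{k-1}(x_1,\dots,x_{k-1}).$$
By (5), the left side is at least $(\gamma_{n-1}/\gamma_k)\,C\,x_1\cdots x_{k-1}$. This gives (5) for $k-1$. ∎

We now deduce the lower bound in (3). It is trivial for $n=1$. For $n\ge2$ we may assume that $A$ is positive, since we can replace $A$ by $(1-\varepsilon)A+\varepsilon J$ and let $\varepsilon\downarrow0$.

Put $r=\|A-J\|$, and choose a column with $\sum_i(c_i-1/n)^2\ge r^2/n$. The function $\varphi(x)=(1-x)\log(1-x)$ satisfies $\varphi''(x)=1/(1-x)\ge1$ on $[0,1)$. Expand each $\varphi(c_i)$ about $1/n$ by Taylor's formula. The linear terms sum to zero, so
$$\log C=\sum_i\varphi(c_i)\ \ge\ n\varphi\Big(\frac1n\Big)+\frac12\sum_i\Big(c_i-\frac1n\Big)^2\ \ge\ \log\frac{\gamma_n}{\gamma_{n-1}}+\frac{r^2}{2n}.\tag{6}$$
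Lemma 2 now gives $\operatorname{per}A\ge\gamma_ne^{r^2/(2n)}$. This completes the proof of (3), and hence of the theorem and of (4). ∎

## Appendix. Lavi's sharper constants (not used above)

The coefficient in (4) has order $\gamma_n/n^2$. Lavi's auxiliary estimates (2) give the larger coefficient $\gamma_n(a_n-b_n)$, of order $\gamma_n/n$. The theorem does not need this refinement. For readers who want it, here is a condensed version of his argument [7], for $n\ge2$.

*First estimate.* Since $\varphi''(x)\ge1+x$ and $c_i\ge0$, the integral form of Taylor's remainder lets us replace the factor $\frac12$ in (6) by
$$\int_0^1(1-s)\Big(1+\frac{1-s}n\Big)\,ds=\frac12+\frac1{3n}.$$
This gives the constant $a_n$.

*Second estimate.* Put $Q=I-J$ and $X=A-J=QAQ$. The operator norm of $X$ is at most $1$, because $A$ is a convex combination of permutation matrices (Birkhoff's theorem). Let
$$u=(n!)^{-1/2}\sum_{\pi\in S_n}e_{\pi(1)}\otimes\dots\otimes e_{\pi(n)},\qquad\text{so that}\quad\operatorname{per}M=\langle u,M^{\otimes n}u\rangle.$$
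For $S\subseteq\{1,\dots,n\}$, let $M_S$ act as $M$ in the slots of $S$ and as $J$ in the others. Put $w_S=Q_Su$ and $t=1/(n+1)$. Then
$$\operatorname{per}W(A)=\sum_St^{|S|}\langle w_S,X_Sw_S\rangle,\qquad\operatorname{per}W(I)=\sum_St^{|S|}\|w_S\|^2.$$
The empty set contributes $\gamma_n$ to both sums. If $|S|=1$, then $w_S=0$: applying $J$ in $n-1$ slots of $u$ gives a constant tensor, which $Q$ annihilates.

Let $|S|\ge2$, put $w=w_S$, and write $N^{(i)}$ for $N$ acting in slot $i$ alone. Every permutation matrix $P$ satisfies $P^{\otimes n}w=w$. If $N$ has zero row and column sums, the average of $P^{\mathsf T}NP$ over all $P$ is $\frac{\operatorname{tr}N}{n-1}Q$. Hence
$$\langle w,N^{(i)}w\rangle=\frac{\operatorname{tr}N}{n-1}\|w\|^2\qquad(i\in S).$$
Apply this to $XX^{\mathsf T}$ and $X^{\mathsf T}X$, both of trace $r^2$. For distinct $i,j\in S$, the other slots of $X_S$ are contractions, so Cauchy–Schwarz gives
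$$\langle w,X_Sw\rangle\le\|(X^{\mathsf T})^{(i)}w\|\,\|X^{(j)}w\|=\frac{r^2}{n-1}\|w\|^2.$$
Summing over $S$ gives $\operatorname{per}W(A)-\gamma_n\le\frac{r^2}{n-1}\big(\operatorname{per}W(I)-\gamma_n\big)=\gamma_nb_nr^2$. ∎
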